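\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title{Return probabilities determine neither cutoff nor the Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of a symmetric random walk on a finite group determine its $\ell^2$ distance to equilibrium at all times. We show that they do not determine whether it has cutoff in total variation, nor the order of magnitude of its mixing time. More precisely, we construct cospectral Cayley graphs of an abelian group of order $N\to\infty$ such that the first has cutoff, the second does not, and the ratio of their mixing times is of order $\log N/\log\log N$. Up to the factor $\log\log N$, no larger ratio is possible. We also construct two symmetric random walks on countable groups with exactly the same return probabilities, of which only one has non-constant bounded harmonic functions. Both results come from a positivity criterion for the Walsh coefficients of the ordered list of eigenvalues.
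\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1981, Diaconis and Shahshahani~\cite{DS} used the eigenvalues of the random transposition shuffle to show that it reaches equilibrium abruptly. This behaviour, now called cutoff, has since been found in many other chains. Let $\mu$ be a probability measure on a finite group $G$ which is \emph{symmetric}, that is $\mu(g^{-1})=\mu(g)$, and put
$$ d_\mu(t):=\|\mu^{*t}-u_G\|_{\TV}=\frac12\sum_{g\in G}\Big|\mu^{*t}(g)-\frac1{|G|}\Big|,$$
where $u_G$ is the uniform measure. Let $t_\mu(\varepsilon)$ be the least $t$ with $d_\mu(t)\leq\varepsilon$. The \emph{mixing time} is $t_\mu(1/4)$, and a sequence of walks has \emph{cutoff} if $t_\mu(\varepsilon)/t_\mu(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$. For the simple random walk on a Cayley graph $X$ we write $d_X$. Two walks are \emph{cospectral} if their transition matrices have the same eigenvalues with the same multiplicities. For groups of the same order, this means that the return probabilities $\mu^{*t}(1)$ agree for all $t$.

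It is a long-standing problem to recognize cutoff, and much of the work on it looks for the answer in the spectrum. Diaconis~\cite{Di} proposed the high multiplicity of the second eigenvalue as an explanation. For the $\ell^2$ distance the spectrum does decide, since $|G|\sum_g(\mu^{*t}(g)-|G|^{-1})^2$ is the sum of the $2t$-th powers of the non-trivial eigenvalues. In total variation, Lubetzky and Peres~\cite{LuP} deduced cutoff from a purely spectral hypothesis, the Ramanujan property. On the other hand, examples of Aldous and Pak (see~\cite{CS} and~\cite[Chap.~18]{LP}) show that cutoff does not follow from the mixing time being much larger than the inverse of the spectral gap. Peres and Revelle~\cite{PR} showed that on lamplighter groups the $\ell^2$ and total variation mixing times can be of different orders, and Hermon and Kozma~\cite{HK} that the mixing time of Cayley graphs is not a quasi-isometry invariant. None of these results compares walks having the same spectrum, so they leave room for a criterion that uses all the eigenvalues. Many cospectral Cayley graphs are known (see~\cite{Ba,LSV}), but we are not aware of any for which cutoff, or the order of the mixing time, has been shown to differ.

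Our first result is that there is no such criterion, even for abelian groups.

\begin{theorem}\label{theorem cutoff}
Let $r$ tend to infinity through the powers of $2$. There exist cospectral, connected, simple Cayley graphs $X_r$ and $Y_r$ of the same elementary abelian $2$-group, of order $N_r$ with $\log N_r\sim15\,r\log r$, such that for every fixed $\theta>0$,
$$ d_{X_r}(\lfloor\theta r^2\rfloor)\longrightarrow\begin{cases}1&\text{if }\theta<5/9,\\0&\text{if }\theta>5/9,\end{cases}\qquad\qquad d_{Y_r}(\lfloor\theta r\rfloor)\longrightarrow\exp(-\theta).$$
Hence $(X_r)$ has cutoff, $(Y_r)$ does not, and the ratio of their mixing times is of order $\log N_r/\log\log N_r$.
\end{theorem}

\begin{remark*}
This ratio is optimal up to the factor $\log\log N_r$. Indeed, the mixing time of a symmetric walk on a group of order $N$ lies between $(t_{\rm rel}-1)\log2$ and $\lceil t_{\rm rel}\log(4N)\rceil$, where $t_{\rm rel}$ is the inverse of the absolute spectral gap~\cite[\S12.2]{LP}. The spectrum therefore always determines the mixing time up to a factor $O(\log N)$.
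\end{remark*}

The degrees in Theorem~\ref{theorem cutoff} grow like a power of $N_r$. If one only wants to separate cutoff from its absence, the construction also gives sparse graphs.

\begin{corollary}\label{corollary sparse}
There exist pairs of cospectral, connected, simple Cayley graphs of order $N\to\infty$ and degree $O((\log N)^6)$ such that the first sequence has cutoff, the second does not, and the ratio of their mixing times tends to infinity.
\end{corollary}

On an infinite group, the counterpart of convergence in total variation is the \emph{Liouville property}: every bounded function $F$ which is harmonic, that is $F(g)=\sum_x\mu(x)F(gx)$ for all $g$, is constant. Return probabilities carry information about this property. If they decay exponentially then the walk is not Liouville~\cite{Ke,KV}. For symmetric measures with finite second moment on a finitely generated group, a lower bound $\exp(-t^\gamma)$ with $\gamma<1/2$ implies that it is Liouville~\cite{SZ,PZ}. Dudko and Grigorchuk~\cite{DG} and Grigorchuk, Nagnibeda and P\'erez~\cite{GNP} found large families of groups whose walks have the same spectrum as a set. This is much weaker than having the same return probabilities, which are the moments of the spectral measure.

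Let $U_d$ be the group of upper unitriangular $d\times d$ matrices over $\F_2$, embedded in $U_{d+1}$ as the upper left corner, and let $U:=\bigcup_dU_d$. Let $V:=\bigoplus_{i\geq1}\F_2$.

\begin{theorem}\label{theorem liouville}
There exist symmetric probability measures $\mu$ on $U$ and $\nu$ on $V$, both of full support, such that $\mu^{*t}(1)=\nu^{*t}(0)$ for all $t\geq0$, and such that $\nu$ is Liouville while $\mu$ is not.
\end{theorem}

\begin{remark*}
Our method needs steps of unbounded support. It does not decide whether the spectrum determines cutoff for Cayley graphs of bounded degree, nor whether return probabilities determine the Liouville property for finitely supported measures.
\end{remark*}

We now state the proposition behind both theorems. Let $G$ be a group with a finite or infinite chain of subgroups $G_0<G_1<\cdots$, where $|G_i|=2^i$, and let $e_i$ be the uniform measure on $G_i$. Let $V_i<V$ be spanned by the first $i$ basis vectors, and let $u_i$ be the uniform measure on $V_i$. For $x\in V$ and $s\in[0,1)$ with binary digits $s_1,s_2,\dots$, and for a finitely supported $\phi\colon V\to\R$, we set
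$$ w_x(s):=(-1)^{\sum_ix_is_i},\qquad \widehat\phi(s):=\sum_{x\in V}\phi(x)w_x(s).$$
The Walsh functions $w_x$ with $x\in V_n$ form an orthonormal basis of the space of functions that are constant on the dyadic intervals of length $2^{-n}$.

A symmetric function $h\colon G_n\to\R$ acts on $\ell^2(G_n)$ by left convolution as a self-adjoint operator. Denote its norm by $\|h\|$ and its eigenvalues by $\lambda_0\geq\dots\geq\lambda_{2^n-1}$, and put $\Lambda_h(s):=\lambda_{\lfloor2^ns\rfloor}$. We define $h^\flat\colon V_n\to\R$ by
\begin{equation}\label{equation flat}
\widehat{h^\flat}=\Lambda_h.
\end{equation}
Then $h^\flat$ has the same eigenvalues as $h$. In general it takes negative values even when $h\geq0$ (see \S\ref{sec:numerics}). The proposition says that a small amount of the measures $e_i$ repairs this.

\begin{proposition}\label{proposition main}
Let $0\leq m\leq n$, let $h\geq0$ be a symmetric function on $G_m$, and let $\sigma$ be a symmetric probability measure on $G_n$. If $c>0$ and $\delta\geq4(2^m+n)\|\sigma-e_n\|$, then we have the pointwise inequality
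$$\Big(h+c\,\sigma+c\,\delta\sum_{i=m}^ne_i\Big)^\flat\ \geq\ h^\flat+c\,u_n.$$
\end{proposition}

Thus a step $\sigma$ that is close to uniform in operator norm, however small its support, can be exchanged for an exactly uniform step. Measures of the form $\sum a_ie_i$ are classical on locally finite groups (see~\cite{BBP}), and adding a small uniform component is the device in Pak's example. Here such components serve only to absorb negative coefficients.

Section~\ref{sec:groups} contains the proof of Proposition~\ref{proposition main} and two constructions of generating sets. Theorem~\ref{theorem cutoff} and Corollary~\ref{corollary sparse} are proved in Section~\ref{sec:cutoff}, and Theorem~\ref{theorem liouville} in Section~\ref{sec:liouville}. Section~\ref{sec:numerics} gives some examples that can be checked by hand.

\section{Group theoretical results}\label{sec:groups}

We begin with three properties of~\eqref{equation flat}. First, the regular representation of $G_{n+1}$ is induced from that of $G_n$, and its restriction to $G_n$ is two copies of the latter. Hence $\Lambda_h$ and $h^\flat$ do not depend on the choice of a group $G_n$ containing the support of $h$. Second, taking traces gives
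\begin{equation}\label{equation moments}
h^{*t}(1)=\int_0^1\Lambda_h(s)^t\,{\rm d}s=(h^\flat)^{*t}(0)\qquad(t\geq0).
\end{equation}
Third, if $h\geq0$ then its largest eigenvalue is its total mass, so that
\begin{equation}\label{equation mass}
\sum_xh^\flat(x)=\Lambda_h(0)=\sum_gh(g).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{proposition main}]
Put
$$h':=h+c\,\sigma+c\,\delta\sum_{i=m}^ne_i,\qquad h'':=h+c\,e_n+c\,\delta\sum_{i=m}^ne_i,$$
and write $\varepsilon:=\|\sigma-e_n\|$ and $I_i:=[0,2^{-i})$. Note that $\widehat{u_i}=\one_{I_i}$.

On $\ell^2(G_n)$, the $e_i$ are orthogonal projections of rank $2^{n-i}$, and their ranges decrease with $i$. Since $h\geq0$ is supported on $G_m$, the range of $e_m$ lies in the eigenspace of the largest eigenvalue of $h$. We may therefore choose an orthonormal eigenbasis of $h$, ordered by decreasing eigenvalue, whose first $2^{n-i}$ vectors span the range of $e_i$ for each $i\in[m,n]$. This basis diagonalizes $h''$, again in decreasing order. Consequently,
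\begin{equation}\label{equation chain}
\Lambda_{h''}=\Lambda_h+c\,\one_{I_n}+c\,\delta\sum_{i=m}^n\one_{I_i},\qquad\text{that is}\qquad (h'')^\flat=h^\flat+c\,u_n+c\,\delta\sum_{i=m}^nu_i.
\end{equation}
In particular, $[0,1)$ is the union of $J=2^m+n-m$ intervals on each of which $\Lambda_{h''}$ is constant.

Let $f:=\Lambda_{h'}-\Lambda_{h''}$. As $\|h'-h''\|=c\varepsilon$, Weyl's inequality for the eigenvalues of self-adjoint matrices gives $|f|\leq c\varepsilon$. Moreover $f$ is non-increasing on each of the $J$ intervals. Each interval, and each of the $J-1$ points between two of them, thus contributes at most $2c\varepsilon$ to the total variation of $f$. We obtain
$$\Var(f)\leq4Jc\varepsilon\leq c\,\delta.$$

We have $(h')^\flat=(h'')^\flat+\phi$, where $\phi(x)=\int_0^1fw_x$ for $x\in V_n$. If $x\in V_m$, then
$$|\phi(x)|\leq c\varepsilon\leq c\,\delta\,2^{-m}=c\,\delta\,u_m(x).$$
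For $x\in V_i\smallsetminus V_{i-1}$ with $m<i\leq n$, we use the classical estimate for Walsh coefficients (see~\cite{Fi}). On every dyadic interval $I$ of length $2^{1-i}$, the function $w_x$ equals $1$ on one half and $-1$ on the other. Hence $|\int_Ifw_x|$ is at most $2^{-i}$ times the variation of $f$ on $I$, and summing over $I$ gives
$$|\phi(x)|\leq2^{-i}\Var(f)\leq c\,\delta\,u_i(x).$$
Thus $|\phi|\leq c\,\delta\sum_{i=m}^nu_i$, and the claim follows from~\eqref{equation chain}.
\end{proof}

The next lemma turns rational measures into simple graphs. It uses a partial spread, as in Dillon's construction of difference sets~\cite{Dil}.

\begin{lemma}\label{lemma spread}
Let $A$ be a finite elementary abelian $2$-group, let $k\geq2$ be an integer, and let $M$ be the power of $2$ with $k\leq M<2k$. To each probability measure $\mu$ on $A$ with values in $k^{-1}\Z$ one can attach a simple Cayley graph $X(\mu)$ of $A\times\F_M^2$, of degree $k(M-1)$, with the following properties.
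\begin{enumerate}
\item If $\mu$ and $\nu$ are cospectral, then so are $X(\mu)$ and $X(\nu)$.
\item For all $t\geq2$ we have $d_\mu(t)\leq d_{X(\mu)}(t)\leq d_\mu(t)+3/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be a list in which each $x\in A$ appears $k\mu(x)$ times, and let $L_1,\dots,L_k$ be distinct lines through the origin of $\F_M^2$. The sets $\{x_a\}\times(L_a\smallsetminus\{0\})$ are disjoint and do not contain $0$. Let $X(\mu)$ be the Cayley graph defined by their union.

Let $\psi$ be a character of $A$, and put $\lambda:=\sum_x\mu(x)\psi(x)$. If $\chi$ is the trivial character of $\F_M^2$, then the eigenvalue of the walk on $X(\mu)$ at $(\psi,\chi)$ is $\lambda$. A non-trivial $\chi$ is trivial on exactly one of the $M+1$ lines, say $L$, and each line arises from $M-1$ such characters. The sum of $\chi$ over $L_a\smallsetminus\{0\}$ is $M-1$ if $L_a=L$, and $-1$ otherwise. The eigenvalue at $(\psi,\chi)$ is therefore
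$$\frac{M\psi(x_a)-k\lambda}{k(M-1)}\quad\text{if }L=L_a,\qquad\qquad\frac{-\lambda}{M-1}\quad\text{if }L\notin\{L_1,\dots,L_k\}.$$
The number of $a$ with $\psi(x_a)=\pm1$ is $k(1\pm\lambda)/2$. Hence the multiset of eigenvalues attached to $\psi$ depends only on $\lambda$, which proves (1).

The first inequality in (2) follows by projecting to $A$. For the second, condition on the indices $a_1,\dots,a_t$ used by the walk. They determine its component in $A$. If $a_1\neq a_2$, which happens with probability $1-1/k$, the sum of the first two increments in $\F_M^2$ is uniform on a set of size $(M-1)^2$. The component in $\F_M^2$ at time $t$ is then within $2/M$ of uniform in total variation. So the law of the walk is within $1/k+2/M\leq3/k$ of the product of $\mu^{*t}$ and the uniform measure on $\F_M^2$.
\end{proof}

For Theorem~\ref{theorem liouville} we need steps which are nearly uniform in operator norm, but which do not erase the past of the walk. The first property holds for random sets by the theorem of Alon and Roichman~\cite{AR}. The second is the switching property introduced by Frisch, Hartman, Tamuz and Vahidi Ferdowsi~\cite{FHTV}.

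\begin{lemma}\label{lemma switching}
Fix $d'\geq2$ and put $K:=U_{d'}$. For every large enough $d$, there is a symmetric probability measure $\sigma$ on $U_d$, with support $S$, such that
\begin{enumerate}
\item $\|\sigma-u_{U_d}\|\leq d^{-5}$;
\item $S\cap K=\varnothing$, and if $asb=a's'b'$ with $a,a',b,b'\in K$ and $s,s'\in S$, then $a=a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L:=d^{13}$, let $g_1,\dots,g_L$ be independent uniform elements of $U_d$, and set $\sigma:=\frac1{2L}\sum_j(\one_{g_j}+\one_{g_j^{-1}})$. We show that both properties hold with probability tending to $1$.

The matrix Hoeffding inequality~\cite[Theorem 1.3]{Tr} implies that if $Z_1,\dots,Z_L$ are independent self-adjoint $D\times D$ matrices of mean zero and norm at most $1$, then
$$\P\Big(\Big\|\frac1L\sum_jZ_j\Big\|>\varepsilon\Big)\leq2D\exp(-L\varepsilon^2/8).$$
We apply this to $Z_j=\frac12(\one_{g_j}+\one_{g_j^{-1}})-u_{U_d}$, with $D\leq2^{d^2}$ and $\varepsilon=d^{-5}$. Since $L\varepsilon^2=d^3$, the bound tends to $0$. This gives (1).

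If (2) fails, then $asb=s'$ for some $a,b\in K$ with $a\neq1$ and some $s,s'\in S$. (When $s\in S\cap K$, take any $a\neq1$, $b=s^{-1}a^{-1}s$ and $s'=s$.) Write $s=g_j^{\pm1}$ and $s'=g_{j'}^{\pm1}$. There are at most $4L^2|K|^2$ choices for $a,b,j,j'$ and the signs, a number which is polynomial in $d$. It is thus enough to show that for each choice, the equation has probability exponentially small in $d$. There are three cases.

If $j\neq j'$, the probability is $1/|U_d|$.

If $j=j'$ and the signs agree, the equation reads $s^{-1}as=b^{-1}$. Its probability is at most the inverse of the size of the conjugacy class of $a$ in $U_d$. Conjugating $a$ by the block matrix $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$, where $Y$ has size $d'\times(d-d')$, produces the upper right block $(a-1)Y$. So this class has at least $2^{d-d'}$ elements.

If $j=j'$ and the signs differ, the equation reads $g^2=ab^{-1}$, where $g:=as$ is uniform in $U_d$. The $(i,i+2)$ entry of $g^2$ is $g_{i,i+1}g_{i+1,i+2}$. For odd $i\leq d-2$ these entries are independent, and each takes any given value with probability at most $3/4$. The probability is therefore at most $(3/4)^{\lfloor(d-1)/2\rfloor}$.
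\end{proof}

\section{Proof of Theorem~\ref{theorem cutoff}}\label{sec:cutoff}

In this section $r\geq2$ is a power of $2$, and
$$q:=r^5,\qquad G:=\F_q^r,\qquad n:=\log_2|G|=5r\log_2r.$$
We identify the additive group $G$ with $V_n$ and take $G_i=V_i$. Let $\sigma$ be the law of $y\cdot(1,x,\dots,x^{r-1})$, where $(x,y)$ is uniform in $\F_q^2$. This is a form of the powering construction of small-bias distributions~\cite{AGHP}. Let $W_t$ be the support of $\sigma^{*t}$. Since $\sigma(0)>0$, the sets $W_t$ increase with $t$.

\begin{lemma}\label{lemma curve}
We have $\|\sigma-e_n\|\leq r^{-4}$. Moreover, for $1\leq t\leq r$,
$$\frac{|W_t|}{|G|}\leq\Big(\frac{3q^2}t\Big)^tq^{-r},\qquad\qquad d_\sigma(t)\leq\frac{t^2}q+\big((1+t)^tq^{r-2t}\big)^{\frac12}.$$
\end{lemma}

\begin{proof}
Fix a non-trivial additive character $\chi$ of $\F_q$. The characters of $G$ are the maps $v\mapsto\chi(\sum_{i=0}^{r-1}f_iv_i)$, indexed by the polynomials $f=\sum f_iz^i\in\F_q[z]$ of degree less than $r$. The eigenvalue of $\sigma$ at $f$ is $\E\,\chi(yf(x))=\P(f(x)=0)$. For $f\neq0$ this is less than $r/q=r^{-4}$.

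The set $W_t$ is contained in a union of $\binom qt\leq(3q/t)^t$ subspaces of dimension at most $t$ over $\F_q$, which gives the second claim.

Let $(x_1,y_1),\dots,(x_t,y_t)$ be the pairs used in the first $t$ steps. The $x_j$ are distinct except with probability at most $t^2/q$. Let $\tau$ be the law at time $t$ conditioned on their being distinct. Its eigenvalue at $f$ is the probability that $f$ vanishes on a uniformly chosen $t$-element subset $A$ of $\F_q$. Let $A'$ be an independent copy of $A$. By Cauchy--Schwarz and Parseval,
$$4\|\tau-u_G\|_{\TV}^2\leq\E\,\#\{f\neq0\colon f=0\text{ on }A\cup A'\}\leq\E\,q^{r-|A\cup A'|}=q^{r-2t}\,\E\,q^{|A\cap A'|}.$$
A given set of $j$ elements lies in $A'$ with probability at most $(t/q)^j$. Therefore
$$\E\,q^{|A\cap A'|}=\E\sum_{B\subset A\cap A'}(q-1)^{|B|}\leq\sum_{j=0}^t\binom tjt^j=(1+t)^t,$$
and the last claim follows.
\end{proof}

For fixed $\theta\in(0,1)$ and $t=\lfloor\theta r\rfloor$, the logarithms of $(3q^2/t)^tq^{-r}$ and of $(1+t)^tq^{r-2t}$ are $(9\theta-5+o(1))\,r\log r$ and $(5-9\theta+o(1))\,r\log r$ respectively. Hence
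\begin{equation}\label{equation threshold}
\frac{|W_{\lfloor\theta r\rfloor}|}{|G|}\to0\quad\text{if }0<\theta<\tfrac59,\qquad\qquad d_\sigma(\lfloor\theta r\rfloor)\to0\quad\text{if }\tfrac59<\theta<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem cutoff}]
Set
$$\delta:=4(n+1)r^{-4},\qquad\eta:=(n+1)\delta,\qquad\mu:=\frac1{1+\eta}\Big(\sigma+\delta\sum_{i=0}^ne_i\Big),\qquad\nu:=\mu^\flat.$$
Then $\mu$ is a probability measure with $\|\mu-\sigma\|_{\TV}\leq\eta$, so that $\|\mu^{*b}-\sigma^{*b}\|_{\TV}\leq b\eta$ for all $b$. Note that $r\eta=O((\log r)^2/r)$ tends to $0$. Proposition~\ref{proposition main}, applied with $m=0$, $h=0$ and $c=1/(1+\eta)$, gives
\begin{equation}\label{equation minorization}
\nu\geq\frac{u_n}{1+\eta}.
\end{equation}
By~\eqref{equation mass}, $\nu$ is a probability measure, and it is cospectral with $\mu$ by definition.

We now slow both walks down. For any integer $T=T(r)\geq r$, the measures
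$$\mu_T:=\Big(1-\frac1T\Big)\one_0+\frac\mu T,\qquad\nu_T:=\Big(1-\frac1T\Big)\one_0+\frac\nu T$$
are again cospectral. We claim that for fixed $\theta>0$,
\begin{equation}\label{equation profiles}
d_{\mu_T}(\lfloor\theta rT\rfloor)\longrightarrow\begin{cases}1&\text{if }\theta<5/9,\\0&\text{if }\theta>5/9,\end{cases}\qquad\qquad d_{\nu_T}(\lfloor\theta T\rfloor)\longrightarrow\exp(-\theta).
\end{equation}

The walk $\nu_T$ is at $0$ at time $t$ with probability at least $(1-1/T)^t$. By~\eqref{equation minorization}, each of its steps can be taken to be uniform with probability $1/((1+\eta)T)$, and a single such step makes the walk uniform. Thus
$$\Big(1-\frac1T\Big)^t-2^{-n}\leq d_{\nu_T}(t)\leq\Big(1-\frac1{(1+\eta)T}\Big)^t,$$
which proves the second limit.

For the first limit, let $t=\lfloor\theta rT\rfloor$. We have $\mu_T^{*t}=\E\,\mu^{*B}$, where $B$ is binomial with parameters $t$ and $1/T$. By Chebyshev's inequality, $B/r\to\theta$ in probability. Fix $\theta'<1$ strictly between $\theta$ and $5/9$, and put $b:=\lfloor\theta'r\rfloor$. If $\theta<5/9$, then~\eqref{equation threshold} yields
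$$d_{\mu_T}(t)\geq\mu_T^{*t}(W_b)-\frac{|W_b|}{|G|}\geq1-\P(B>b)-b\eta-\frac{|W_b|}{|G|}\longrightarrow1.$$
If $\theta>5/9$, then since $d_\mu$ is non-increasing, it yields
$$d_{\mu_T}(t)\leq\P(B<b)+d_\mu(b)\leq\P(B<b)+b\eta+d_\sigma(b)\longrightarrow0.$$
This proves~\eqref{equation profiles}.

It remains to pass to graphs. Let $h:=(1+\eta)\mu$. The number $\delta$ and the values of $\sigma$ lie in $q^{-2}\Z$. Hence $2^nq^2h$ is integer-valued, and the eigenvalues of $h$ lie in $q^{-2}\Z$. Each value of $h^\flat$ is $2^{-n}$ times a signed sum of these eigenvalues, so $2^nq^2h^\flat$ is integer-valued too. It follows that
$$\ell:=2^nq^2(1+\eta)$$
is an integer, and that $\mu$ and $\nu$ take values in $\ell^{-1}\Z$.

Take $T=r$, and apply Lemma~\ref{lemma spread} with $k=r\ell$ to define $X_r:=X(\mu_r)$ and $Y_r:=X(\nu_r)$. These graphs are cospectral, and the stated limits follow from~\eqref{equation profiles} and Lemma~\ref{lemma spread}(2). Since $\mu_r$ and $\nu_r$ have full support, both $d_{X_r}(t)$ and $d_{Y_r}(t)$ are less than $1/2$ for large $t$, so the graphs are connected. Finally $N_r=2^nM^2$, and $\log_2N_r=3n+O(\log r)\sim15\,r\log_2r$.
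\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary sparse}]
Keep the notation above, and take $T:=2\ell^2+1\geq r$. Define a walk $\mu'$ on $G\times\F_2^\ell$ as follows. With probability $1/T$ it makes a $\mu$-step in $G$. Otherwise it adds a uniform bit to a uniformly chosen coordinate of $\F_2^\ell$. Define $\nu'$ from $\nu$ in the same way.

The eigenvalues of $\mu'$ are the numbers $\lambda/T+(1-1/T)\lambda'$, where $\lambda$ runs over the eigenvalues of $\mu$ and $\lambda'$ over those of the walk on $\F_2^\ell$. So $\mu'$ and $\nu'$ are cospectral. Both take values in $k^{-1}\Z$ for $k:=T\ell$.

At each step, a given coordinate of $\F_2^\ell$ is chosen with probability at least $1/(2\ell)$. Conditionally on the types of all steps, the component in $\F_2^\ell$ is independent of the component in $G$, and it is uniform once every coordinate has been chosen. Therefore
$$d_{\mu_T}(t)\leq d_{\mu'}(t)\leq d_{\mu_T}(t)+\ell\exp\Big(-\frac t{2\ell}\Big),$$
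and likewise for $\nu'$. The last term tends to $0$ when $t\geq\lfloor\theta T\rfloor$. By Lemma~\ref{lemma spread}, the cospectral graphs $X(\mu')$ and $X(\nu')$ thus satisfy~\eqref{equation profiles}, and in particular they are connected for large $r$. Their degree is less than $2k^2=O(\ell^6)$, while their order is at least $2^\ell$.
\end{proof}

\section{Proof of Theorem~\ref{theorem liouville}}\label{sec:liouville}

Here we apply Proposition~\ref{proposition main} infinitely many times. The harmonic function comes from the method of records of~\cite{FHTV}; see also~\cite{EK}.

In a finite $2$-group, every proper subgroup has index $2$ in some larger subgroup. We can therefore fix a chain $G_0<G_1<\cdots$ in $U$, with $|G_i|=2^i$, which passes through every $U_d$. We choose integers $2=d_0<d_1<\cdots$ inductively, and write
$$H_k:=U_{d_k}=G_{n_k},\qquad n_k:=\binom{d_k}2,\qquad\eta_k:=2^{-k-3},\qquad\delta_k:=\frac{\eta_k}{n_k-n_{k-1}+1}.$$
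Given $d_{k-1}$, we take $d_k$ so large that Lemma~\ref{lemma switching} applies with $K=H_{k-1}$ and $d=d_k$, and that
\begin{equation}\label{equation delta}
\delta_k\geq4(2^{n_{k-1}}+n_k)\,d_k^{-5}.
\end{equation}
This is possible because $n_k\leq d_k^2$. Let $\sigma_k$ be the measure given by the lemma and $S_k$ its support. For $k\geq1$ put
$$\mu_k:=\frac1{1+\eta_k}\Big(\sigma_k+\delta_k\sum_{i=n_{k-1}}^{n_k}e_i\Big),\qquad c_k:=\frac9{(k+8)(k+9)},$$
and define $\mu:=\sum_{k\geq1}c_k\mu_k$. We have $\sum_{j\geq k}c_j=9/(k+8)$, so $\mu$ is a symmetric probability measure on $U$. It has full support.

\begin{lemma}\label{lemma harmonic}
There is a non-constant bounded $\mu$-harmonic function on $U$.
\end{lemma}

\begin{proof}
We sample each step of the walk as follows. First choose a \emph{label} $k$ with probability $c_k$. Then, with probability $1/(1+\eta_k)$, draw the step from $\sigma_k$ and call it \emph{good}. Otherwise draw it from the rest of $\mu_k$. In both cases the step lies in $H_k$. Let $\xi_t$ be the product of the first $t$ steps.

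A step of label at least $k$ has label exactly $k$ with conditional probability $1/(k+9)$. Consider the first two steps of label at least $k$. Let $B_k$ be the event that the first has label $k$, and that either it is not good or the second also has label $k$. Then
$$\sum_{k\geq1}\P(B_k)\leq\sum_{k\geq1}\Big(\eta_k+\frac1{(k+9)^2}\Big)<\frac18+\frac19<\frac14.$$
Let $\Omega$ be the event that no $B_k$ occurs, so that $\P(\Omega)>3/4$. On $\Omega$, for every $t\geq1$, the largest label among the first $t$ steps occurs only once, and the step carrying it is good.

Define a map $\rho\colon U\to H_0$ recursively. On $H_0$ it is the identity. If $g\in H_k\smallsetminus H_{k-1}$ can be written as $g=asb$ with $a,b\in H_{k-1}$ and $s\in S_k$, put $\rho(g):=\rho(a)$. Otherwise put $\rho(g):=1$. By Lemma~\ref{lemma switching}(2), this is well defined, and every such product $asb$ does lie in $H_k\smallsetminus H_{k-1}$.

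We claim that on $\Omega$ we have $\rho(g\xi_t)=g$ for all $g\in H_0$ and $t\geq0$. This is clear for $t=0$. For $t\geq1$, let $k$ be the largest label up to time $t$, and let $j\leq t$ be the time at which it occurs. All the other steps up to time $t$ lie in $H_{k-1}$. Hence $g\xi_t=(g\xi_{j-1})\,s\,b$ with $g\xi_{j-1},b\in H_{k-1}$ and $s\in S_k$. So $\rho(g\xi_t)=\rho(g\xi_{j-1})$, and the claim follows by induction on $t$.

The function
$$F(g):=\P\big(\rho(g\xi_t)=1\text{ for all large }t\big)$$
is bounded, and conditioning on the first step shows that it is harmonic. The group $H_0=U_2$ has two elements, say $1$ and $z$. By the claim, $F(1)>3/4$ and $F(z)<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem liouville}]
Let $h_k:=\sum_{j=1}^kc_j\mu_j$, with $h_0=0$. This is a non-negative symmetric function on $H_k$. By~\eqref{equation delta} and Lemma~\ref{lemma switching}(1), Proposition~\ref{proposition main} applies with $m=n_{k-1}$, $n=n_k$, $h=h_{k-1}$ and $c=c_k/(1+\eta_k)$. It gives
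$$h_k^\flat\geq h_{k-1}^\flat+\frac{c_k}{1+\eta_k}\,u_{n_k}\qquad(k\geq1).$$
The functions $h_k^\flat$ are therefore non-negative and increasing, and by~\eqref{equation mass} their total masses tend to $1$. Hence they converge in $\ell^1(V)$ to a probability measure $\nu$ of full support. It is symmetric because $V$ has exponent $2$.

We also have $h_k\to\mu$ in $\ell^1(U)$. Since convolution is continuous on $\ell^1$, identity~\eqref{equation moments} gives, for each $t\geq0$,
$$\mu^{*t}(1)=\lim_{k\to\infty}h_k^{*t}(1)=\lim_{k\to\infty}(h_k^\flat)^{*t}(0)=\nu^{*t}(0).$$
By the Choquet--Deny theorem~\cite{CD}, every probability measure of full support on a countable abelian group is Liouville. So $\nu$ is Liouville, whereas $\mu$ is not by Lemma~\ref{lemma harmonic}.
\end{proof}

\section{Numerical examples}\label{sec:numerics}

We first illustrate~\eqref{equation flat} on groups of order $8$. Let $h$ be the uniform measure on the subset $\{000,100,010,001\}$ of $\F_2^3$. Its ordered eigenvalues are $1,\frac12,\frac12,\frac12,0,0,0,-\frac12$, and one finds the following values.
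$$\begin{array}{c|cccccccc}
x&000&001&010&011&100&101&110&111\\\hline
8h(x)&2&2&2&0&2&0&0&0\\
8h^\flat(x)&2&1&1&0&3&0&0&1
\end{array}$$
Here $h^\flat$ happens to be non-negative, and the two cospectral walks already approach equilibrium differently: $d_h(1)=\frac12$ and $d_h(2)=\frac18$, whereas $d_{h^\flat}(1)=\frac38$ and $d_{h^\flat}(2)=\frac3{16}$.

Positivity is not automatic. For the simple random walk $h$ on $\Z/8\Z$, the ordered eigenvalues are $1,a,a,0,0,-a,-a,-1$ with $a=1/\sqrt2$, and
$$h^\flat(111)=\frac{1-\sqrt2}4<0.$$

Finally, take $r=2^{30}$ in Section~\ref{sec:cutoff}, so that $n=150\cdot2^{30}$ and $\eta<8\cdot10^{-14}$. By~\eqref{equation minorization} we have $d_\nu(1)\leq\eta$. For $t=r/2$, Lemma~\ref{lemma curve} gives $d_\mu(t)\geq1-t\eta-(3/t)^t$. The cospectral measures $\mu$ and $\nu$ thus satisfy
$$d_\nu(1)<10^{-13},\qquad\qquad d_\mu(2^{29})>0.9999.$$

\end{document}
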